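\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\sq}{\mathbin{\square}}

\title{Hamiltonian cycles on poset associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the graph of every poset associahedron of dimension at least two has a Hamiltonian cycle, and that the same holds for every affine poset cyclohedron of dimension at least four. The first statement was known when the Hasse diagram of the poset is a tree. In particular, Barnette's conjecture on simple $4$-polytopes and its analogues in higher dimensions hold for both of these families, which were introduced by Galashin.
\end{abstract}

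\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In 1987, Lucas showed that the bracketings of a word can be listed cyclically, each one exactly once, by moving one pair of brackets at a time \cite{Lucas}. A shorter proof was later given by Hurtado and Noy \cite{HN}. In geometric terms, the graph of the associahedron is Hamiltonian. The same fact for the permutohedron goes back to Johnson and Trotter \cite{Johnson,Trotter}, and Conway, Sloane and Wilks extended it to all finite reflection groups \cite{CSW}. All these polytopes are simple. A simple $3$-polytope need not be Hamiltonian \cite{Tutte}, but Barnette conjectured that every simple $4$-polytope is \cite{Grunbaum},\footnote{This is not Barnette's conjecture on bipartite cubic planar graphs, which is the subject of \cite{OpenAI}.} and the question arises equally in every higher dimension.

Galashin \cite{Galashin} attached to every finite connected poset a simple polytope, its \emph{poset associahedron}. A vertex is obtained by cutting the poset into a connected lower part and a connected upper part, and repeating this in each part. A chain gives the associahedron, and a claw gives the permutohedron. The diamond $x<a,b<y$ gives a hexagon, with vertices
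\[
x(a(by)),\quad x(b(ay)),\quad (xb)(ay),\quad ((xb)a)y,\quad ((xa)b)y,\quad (xa)(by).
\]
A periodic version of the construction produces the \emph{affine poset cyclohedra}.

When the Hasse diagram is a tree, the poset associahedron is the graph associahedron of its line graph, also known as an operahedron \cite{LA,MPP}. It is then Hamiltonian by a theorem of Manneville and Pilaud, which covers all graph associahedra \cite{MP}. Efficient listings for chordal graphs are given in \cite{CMM}, and Hamiltonian cycles on another generalization of associahedra, the $2$-associahedra, are constructed in \cite{BHP}. Once the Hasse diagram has cycles, a poset associahedron need not be a graph associahedron, or even a nestohedron. To our knowledge, the question has remained open for such posets.

We prove that \emph{every poset associahedron of dimension at least two is Hamiltonian} (Theorem~\ref{main}), and that \emph{so is every affine poset cyclohedron of dimension at least four} (Theorem~\ref{affine}). We do not settle the affine case in dimension three.

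Our general plan is that of \cite{CSW} and \cite{MP}: sort the vertices into blocks according to the first cut, find a cycle in each block, and join the cycles along squares. For a graph associahedron, there is one block per vertex of the graph. Manneville and Pilaud line the blocks up, so that only two edges have to be prescribed in each of them. A poset may have exponentially many first cuts, most pairs of blocks may be non-adjacent, and we have to join the blocks along a tree of unbounded degree. Two ingredients make this possible. The first is an induction hypothesis saying that each cycle contains a \emph{majority} of certain marked edges, so that neighbouring cycles automatically share one. The second is a connectivity lemma, by which all but at most one of the junctions can be made inside a part that contains at least half of the poset.

We start in \S\ref{prologue} with the three-dimensional associahedron, and isolate the operation that joins cycles. In \S\ref{background}, we recall Galashin's polytopes and describe their blocks. The two theorems are proved in \S\ref{cycles}, and \S\ref{questions} collects what remains open.

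\section{Prologue}\label{prologue}

Sort the $14$ bracketings of $abcde$ according to their outermost product. We get four blocks: two pentagons $a|bcde$ and $abcd|e$, and two single edges $ab|cde$ and $abc|de$. We regard a single edge as a \emph{cycle of length two}, traversed once in each direction. Each block is then a cycle.

Rebracketing $cde$ commutes with passing from $a(b(cde))$ to $(ab)(cde)$. This gives a square with one side in the block $a|bcde$ and the opposite side in the block $ab|cde$. In the same way, rebracketing $bcd$ gives a square between the two pentagons, and rebracketing $abc$ gives a square between $abcd|e$ and $abc|de$. In each of the three squares, we trade the two sides lying in the blocks for the two other sides. The outcome is the Hamiltonian cycle
\[
\begin{array}{lllll}
a(b(c(de))),&(ab)(c(de)),&(ab)((cd)e),&a(b((cd)e)),&a((b(cd))e),\\
(a(b(cd)))e,&((ab)(cd))e,&(((ab)c)d)e,&((ab)c)(de),&(a(bc))(de),\\
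((a(bc))d)e,&(a((bc)d))e,&a(((bc)d)e),&a((bc)(de)).&
\end{array}
\]

In general, let $pq$ and $p'q'$ be edges of two vertex-disjoint cycles in a graph, and suppose that $pp'$ and $qq'$ are edges of the graph. To \emph{splice} the cycles along this square is to replace $pq$ and $p'q'$ by $pp'$ and $qq'$. The result is one cycle through the vertices of both. A cycle of length two loses only one of its two traversals, so its edge is still present afterwards. We shall use this classical operation in the following form.

\begin{lemma}\label{splice}
Let $C_1,\dots,C_k$ be vertex-disjoint cycles in a graph, and let $\mathcal T$ be a tree on $\{1,\dots,k\}$. For each edge $ij$ of $\mathcal T$, choose a square with one side on $C_i$ and the opposite side on $C_j$. If the sides chosen on each $C_i$ are pairwise distinct, then splicing along all the squares yields a single cycle through all the vertices of the $C_i$.
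\end{lemma}

\begin{proof}
Perform the splicings one at a time. The two sides needed at a given step have not been removed earlier. They lie on different cycles, since $\mathcal T$ is a tree. Each step thus lowers the number of cycles by one.
\end{proof}

\section{Poset associahedra}\label{background}

A subset of a poset is \emph{connected} if its comparability graph is. For a convex subset, this amounts to the connectedness of its Hasse diagram. A \emph{tube} is a non-empty convex connected subset. We regard a tube $S$ as a poset in its own right; its tubes are the tubes of the ambient poset contained in $S$. We write $x$ for $\{x\}$, and $XY$ for the union of two disjoint sets. Until \S\ref{extension}, $P$ is a connected poset with $n$ elements.

A \emph{tubing} is a set of pairwise nested or disjoint tubes which is acyclic in the following sense: drawing an arrow $S\to S'$ whenever $S$ and $S'$ are disjoint and some element of $S$ is below some element of $S'$ creates no directed cycle. A tube $S$ is \emph{proper} if $1<|S|<n$.

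\begin{theorem}[Galashin \cite{Galashin}]\label{galashin}
For $n\ge2$, there is a simple polytope $\mathcal A(P)$ of dimension $n-2$ whose non-empty faces correspond, by an inclusion-reversing bijection, to the tubings made of proper tubes. A tubing with $k$ tubes corresponds to a face of codimension $k$.
\end{theorem}

A \emph{decomposition} of $P$ is a partition into tubes that can be listed as $S_1,\dots,S_k$ with no element of $S_j$ below an element of $S_i$ for $i<j$. A decomposition with two parts is a \emph{split}, written $A|B$ (the order is irrelevant). A decomposition with three parts is a \emph{move}. Replacing one part of a decomposition by the parts of one of its own splits gives a decomposition again.

The parts of a decomposition $\mathcal D$ form a connected poset $P/\mathcal D$, whose order is generated by that of $P$. The decompositions of $P/\mathcal D$ correspond to the decompositions of $P$ coarser than $\mathcal D$. Indeed, the condition on the listing is the same in both posets, and it forces convexity. Connectedness also agrees, because every cover relation of $P/\mathcal D$ comes from a relation of $P$. A connected poset with three elements has exactly two splits. Hence exactly two splits are coarser than a given move, and we say that the move \emph{joins} them. This defines a graph $\Sigma(P)$, with the splits as vertices and the moves as edges. A move incident with $A|B$ is obtained by \emph{dividing} either $A$ or $B$ along one of its splits.

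The \emph{bracketings} of $P$ are defined recursively. If $n=1$, the only one is $\{P\}$. Otherwise, a bracketing consists of $P$ together with a bracketing of $A$ and a bracketing of $B$, for some split $A|B$, called its \emph{root split}.

Bracketings are the vertices of $\mathcal A(P)$, with $P$ and the singletons added. Indeed, a vertex gives $2n-1$ pairwise nested or disjoint sets, hence a binary tree. Two siblings form a split of their parent, by acyclicity (or by convexity, if one of them is a singleton). Conversely, writing a bracketing with lower parts first gives a linear extension in which all its tubes are intervals, so it is acyclic.

We denote by $\Gamma(P)$ the graph of $\mathcal A(P)$, and by convention a single vertex if $n=1$. Two bracketings are adjacent when they differ in exactly one tube. Thus $\Gamma(P)$ is a vertex for $n\le2$, an edge for $n=3$, and a cycle for $n=4$.

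\begin{example}
The bowtie $a,b<c,d$ has four splits, each with a singleton part, and $\mathcal A(P)$ is an octagon. In contrast, a two-dimensional nestohedron has at most six sides.
\end{example}

\begin{example}\label{MN}
The poset $M_k$, given by $x<a_1,\dots,a_k<y$, has $2^k$ splits, since each $a_i$ may go with $x$ or with $y$. The pentagon $N_5$, given by $x<a<y$ and $x<b<c<y$, has six splits. The posets $M_3$ and $N_5$ will need a treatment of their own.
\end{example}

The bracketings with root split $A|B$ induce a subgraph $\Gamma(A|B)$ of $\Gamma(P)$, which we call a \emph{block}. It is the Cartesian product $\Gamma(A)\sq\Gamma(B)$. We write $u\times e$ for its edge determined by a vertex $u$ of one factor and an edge $e$ of the other.

An edge between different blocks is a \emph{root flip}. Such an edge removes a part $W$ of a root split $X|W$. If $Y|Z$ is the split of $W$ in the bracketing, then the new root split is the other end of the move $\{X,Y,Z\}$. As $\Gamma(P)$ is connected, it follows that $\Sigma(P)$ is connected.

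Conversely, the two blocks joined by a move $m=\{X,Y,Z\}$ both contain a copy of
\[
\Gamma(m)=\Gamma(X)\sq\Gamma(Y)\sq\Gamma(Z),
\]
and corresponding vertices of the two copies are adjacent. Therefore \emph{each edge of $\Gamma(m)$ gives a square with one side in each of the two blocks}. Its two other sides are root flips.

We call $x\in P$ \emph{removable} if $x|P-x$ is a split, that is, if $x$ is minimal or maximal and $P-x$ is connected.

\begin{lemma}\label{basic}
Let $n\ge2$.
\begin{enumerate}
\item Each part of a split contains a removable element of $P$.
\item There are at least $n-1$ splits.
\item If $n=4$, then $\Sigma(P)$ is a cycle, and $\Gamma(P)$ has at least three root flips and at least two other edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A|B$ be a split with $|A|\ge2$, and let $X|Y$ be a split of $A$. The move $\{X,Y,B\}$ leads to a split having $X$ or $Y$ as a part. Conclude by induction on $|A|$.

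(2) Let $n\ge3$, and let $x$ be removable. For each split $Y|Z$ of $P-x$, the move $\{x,Y,Z\}$ joins $x|P-x$ to $xY|Z$ or to $Y|xZ$. Deleting $x$ recovers $Y|Z$, so $P$ has more splits than $P-x$.

(3) The blocks are single vertices or single edges, the latter corresponding to the removable elements. Each move carries exactly one root flip. Hence $\Sigma(P)$ is obtained from the cycle $\Gamma(P)$ by contracting the blocks, and the counts follow from (1) and (2).
\end{proof}

\section{Hamiltonian cycles}\label{cycles}

We shall apply Lemma~\ref{splice} to one cycle in each block and to a spanning tree of $\Sigma(P)$. In \S\ref{moves}, we find suitable spanning trees. In \S\ref{small}, we deal with the two posets for which they do not exist. The induction hypothesis and the cycles in the blocks are described in \S\ref{ports}, and the induction is carried out in \S\ref{induction}. In \S\ref{extension}, we pass to affine posets.

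\subsection{Thin moves and dominated moves}\label{moves}

Fix an arbitrary numbering of the elements of $P$. The \emph{major} part of a split of any tube is its larger part or, in case of a tie, the part containing the element with the smallest number. The other part is \emph{minor}.

A move is \emph{thin} if one of its parts is a singleton. It is \emph{dominated} by its part $Z$ if $|Z|\ge n/2$ and, in case $Z|P-Z$ is one of the two splits that it joins, $Z$ is the major part of that split. In particular, a move that divides the minor part of a split is dominated by the major part.

\begin{lemma}\label{thin}
Any two splits are connected by a path of thin moves.
\end{lemma}

\begin{proof}
It is enough to connect the two ends of a move $m=\{X,Y,Z\}$. We use induction on the size of its smallest part $X$, and may assume $|X|\ge2$. Take a split $X'|X''$ of $X$, and apply Lemma~\ref{basic}(3) to the quotient of $P$ by $\{X',X'',Y,Z\}$. The moves coarser than this decomposition form a cycle through $m$. Each move of the cycle other than $m$ has $X'$ or $X''$ as a part, so the induction hypothesis applies to it.
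\end{proof}

\begin{lemma}\label{dominated}
For $n\ge5$, the spanning subgraph of $\Sigma(P)$ formed by the dominated moves has at most two connected components. For $n=5$, it is connected unless $P$ is isomorphic to $M_3$ or $N_5$.
\end{lemma}

\begin{proof}
Dividing the minor part of a split leads, by a dominated move, to a split with a smaller minor part. Hence every component contains a split $\sigma_x=x|P-x$. We also note:
\begin{itemize}
\item[$(\ast)$] if $x\ne x'$ are removable and $P-x-x'$ is connected, then $\{x,x',P-x-x'\}$ is a dominated move joining $\sigma_x$ to $\sigma_{x'}$.
\end{itemize}

Let $x\neq x'$ be removable and minimal, with $P-x-x'$ disconnected. Since $P-x$ and $P-x'$ are connected, each component of $P-x-x'$ contains an element above $x$ and an element above $x'$. Let $K$ be a smallest component. It is an upper set of $P$, and $|K|\le(n-2)/2$. Both $Z=P-K-x$ and $P-K$ are connected, and $|Z|\ge n/2$. Thus $\{x,Z,K\}$ is a dominated move joining $\sigma_x$ to $K|P-K$. By symmetry, $\sigma_{x'}$ is joined to the same split. Together with $(\ast)$, this puts all the $\sigma_x$ with $x$ minimal in one component. The same holds for maximal elements, which proves the first statement.

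Suppose that $n=5$ and that there are two components. Then there are a removable minimal element $x$ and a removable maximal element $y$. By $(\ast)$, $P-x-y$ is disconnected for every such pair. Each of its components contains an element above $x$ and an element below $y$. If there are three components, then $P$ is $M_3$. Otherwise the components are $\{a\}$ and $\{b<c\}$, with $x<a<y$, $x<c$ and $b<y$. If we did not have $x<b$, then $b$ would be removable and minimal with $P-b-y$ connected, which is excluded. Hence $x<b$, dually $c<y$, and $P$ is $N_5$.
\end{proof}

\subsection{Two small posets}\label{small}

\begin{lemma}\label{two}
If $P$ is $M_3$ or $N_5$, then $\Gamma(P)$ has a Hamiltonian cycle that contains
\begin{itemize}
\item at least six root flips,
\item the edge $\Gamma(A|Z)$, for every split with $|A|=2$ and $|Z|=3$,
\item the copies of all but one of the root flips of $\Gamma(Z)$, for every split $A|Z$ with $|Z|=4$.
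\end{itemize}
\end{lemma}

\begin{proof}
For $N_5$, the blocks are two pentagons and four edges. We take the following cycle, read row by row:
\[
\begin{array}{lllll}
(xa)((bc)y),&(xa)(b(cy)),&x(a(b(cy))),&x(a((bc)y)),&x((bc)(ay)),\\
x(b(c(ay))),&x(b(a(cy))),&(xb)(a(cy)),&(xb)(c(ay)),&((xb)c)(ay),\\
(x(bc))(ay),&((x(bc))a)y,&(((xb)c)a)y,&(((xb)a)c)y,&((xb)a)(cy),\\
((xa)b)(cy),&(((xa)b)c)y,&((xa)(bc))y.&&
\end{array}
\]
It has seven root flips and contains the four one-edge blocks. Among the root flips of $\Gamma(P-x)$ and $\Gamma(P-y)$, it omits only the one between $a(b(cy))$ and $b(a(cy))$ and the one between $(xa)(bc)$ and $(x(bc))a$.

For $M_3$, with middle elements $a,b,c$, the blocks are two hexagons and six edges. For each ordering $pqr$ of $a,b,c$, write
\[
\begin{array}{ll}
pqr_0=x(p(q(ry))),&\quad pqr_1=(xp)(q(ry)),\\
pqr_2=((xp)q)(ry),&\quad pqr_3=(((xp)q)r)y.
\end{array}
\]
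These are the $24$ bracketings. An edge changes the index by one, or swaps the first two letters at an index other than $1$, or swaps the last two letters at an index other than $2$. We take
\[
\begin{array}{llllllll}
abc_1,&acb_1,&acb_0,&abc_0,&bac_0,&bac_1,&bca_1,&bca_0,\\
cba_0,&cab_0,&cab_1,&cba_1,&cba_2,&bca_2,&bca_3,&cba_3,\\
cab_3,&cab_2,&acb_2,&acb_3,&abc_3,&bac_3,&bac_2,&abc_2.
\end{array}
\]
This cycle has ten root flips and contains the six one-edge blocks. Among the root flips of the two hexagons, it omits only the one between $acb_0$ and $cab_0$ and the one between $bca_3$ and $bac_3$.
\end{proof}

\subsection{Ports and block cycles}\label{ports}

We are going to choose a Hamiltonian cycle $C(S)$ of $\Gamma(S)$ for every tube $S$ with $|S|\ge3$, together with a set of edges of $C(S)$, called the \emph{ports} of $S$.

For $|S|\in\{3,4\}$, the cycle $C(S)$ is $\Gamma(S)$ itself (of length two if $|S|=3$), and the ports are all the root flips. So there is one port if $|S|=3$, and there are at least three if $|S|=4$. For $|S|\ge5$, we single out one root flip on $C(S)$, the \emph{spare}, and the ports are all the other root flips on $C(S)$. We say that $C(S)$ is \emph{good} if the following conditions hold.

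\begin{itemize}
\item[(H1)] If $|S|\ge5$, then $S$ has at least five ports.
\item[(H2)] Let $A|Z$ be a split of $S$ with major part $Z$, such that $|Z|\ge3$ and $(|A|,|Z|)\ne(3,3)$. For every bracketing $u$ of $A$, the cycle $C(S)$ contains $u\times g$ for more than half of the ports $g$ of $Z$.
\item[(H3)] If $A|Z$ is a split of $S$ with $|A|=|Z|=3$, then $C(S)$ contains an edge of the block $\Gamma(A|Z)$.
\end{itemize}

The cycles for $|S|\le4$ are good. From now on, assume that $n\ge5$ and that good cycles have been chosen for all tubes $S\subsetneq P$ with $|S|\ge3$.

Let $A|Z$ be a split of $P$ with major part $Z$, so that $|Z|\ge3$. Choose a Hamiltonian path $u_1,\dots,u_k$ of $\Gamma(A)$. We have $k=1$ if $|A|\le2$ and $k=2$ if $|A|=3$. If $|A|\ge4$, we delete any one edge from $C(A)$. Choose also two edges $f_0,f_1$ of $C(Z)$:
\begin{itemize}
\item if $|Z|=3$, both are the only edge (here $k\le2$);
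\item if $|Z|=4$, they are two distinct edges that are not root flips;
\item if $|Z|\ge5$, they are the spare and one port, in either order.
\end{itemize}
For $1\le i<k$, splice the cycles $u_i\times C(Z)$ and $u_{i+1}\times C(Z)$ along their copies of $f_{i\bmod 2}$. By Lemma~\ref{splice}, we obtain a Hamiltonian cycle of $\Gamma(A|Z)$. We call it a \emph{block cycle}.

\begin{lemma}\label{block}
Block cycles have the following properties.
\begin{enumerate}
\item For every bracketing $u$ of $A$, a block cycle contains $u\times g$ for all ports $g$ of $Z$, with at most one exception if $|Z|\ge5$ and no exception otherwise.
\item If $|Z|\ge5$ or $|A|\le2$, a block cycle contains $u\times e$ for every $u$ and every edge $e$ of $C(Z)$ that is not a root flip.
\item Let $|A|=3$ and $|Z|=4$, and let $x$ be removable in $Z$. Each edge of the square $\Gamma(A)\sq\Gamma(x|Z-x)$ lies on some block cycle.
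\item Let $|A|\ge4$, and let $x$ be removable in $Z$. There is a vertex $v$ of $\Gamma(x|Z-x)$ such that, for each edge $g$ of $C(A)$, some block cycle contains $v\times g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only copies of $f_0$ and $f_1$ are removed, and for $|Z|=3$ one traversal remains. This gives (1) and (2).

In (3) there is a single splicing. If it is made along the edge $\Gamma(x|Z-x)$, the block cycle contains the two sides of the square that come from $\Gamma(A)$. If it is made along another edge, the block cycle contains the two other sides.

For (4), we first pick an edge $f$ that is allowed as $f_0$ or $f_1$ and has an end $v$ in $\Gamma(x|Z-x)$. If $|Z|=4$, we take the edge $\Gamma(x|Z-x)$ itself. If $|Z|\ge5$, the cycle $C(Z)$ enters and leaves this block by two distinct root flips, and we take one that is not the spare. Given $g$, choose the path $u_1,\dots,u_k$ through $g$, say $g=u_iu_{i+1}$, and let $f_{i\bmod2}=f$. The $i$-th splicing inserts $v\times g$.
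\end{proof}

\subsection{The induction}\label{induction}

\begin{proposition}\label{step}
Let $n\ge5$, and suppose that good cycles have been chosen, in any way, for all tubes $S\subsetneq P$ with $|S|\ge3$. Then $P$ has a good cycle. If $n=6$, one can moreover prescribe the edge required by \textup{(H3)} in each of the blocks concerned.
\end{proposition}

\begin{proof}
Lemma~\ref{two} covers $M_3$ and $N_5$, so we exclude them.

\smallskip
\emph{Step 1: a spanning tree $\mathcal T$ of $\Sigma(P)$.}
If $n=5$, we take a tree of dominated moves, by Lemma~\ref{dominated}. If $n\ge7$, Lemmas~\ref{thin} and~\ref{dominated} give a tree whose moves are all dominated, with the possible exception of one thin move.

If $n=6$, call a split \emph{balanced} when both parts have three elements. Its block is a square, whose four edges are the copies of $\Gamma(m)$ for the four moves $m$ incident with the split. For each balanced split, forbid the move that corresponds to the prescribed edge. Suppose that the forbidden move $m$ divides the part $X$ of $X|Z$. Consider the decomposition made of $Z$ and the three singletons of $X$. The moves coarser than it are thin, and they form a cycle through $m$. The only balanced split on this cycle is $X|Z$, so $m$ is its only forbidden move. By Lemma~\ref{thin}, we can therefore choose a tree of thin moves none of which is forbidden.

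\smallskip
\emph{Step 2: a common edge for each move.}
We choose one block cycle in each block. For each move $m$ of $\mathcal T$, we need an edge of $\Gamma(m)$ whose two copies lie on the two block cycles.

Let first $m=\{X,Y,Z\}$ be dominated by $Z$, and fix bracketings of $X$ and $Y$. Each port of $Z$ then determines an edge of $\Gamma(m)$. We claim that each of the two block cycles, however it was chosen, contains more than half of these edges. For a split $XY|Z$, this is Lemma~\ref{block}(1). For a split $X|YZ$, the major part is $YZ$, and $|Y|<|Z|$. The claim then follows from (H2) for $YZ$ and from Lemma~\ref{block}(2). The latter applies because $|YZ|\le4$ forces $|Z|=3$ and $|X|\le2$. The split $Y|XZ$ is symmetric. Two majorities meet, so there is a common edge.

Let now $m=\{x,A,B\}$ be a move of $\mathcal T$ that is not dominated, with $|A|\le|B|$.

If $n=6$, then $|A|=2$ and $|B|=3$, and $\Gamma(m)$ is a single edge. It lies on the block cycle of $x|AB$ by (H2). It lies on those of $A|xB$ and $xA|B$ because these cycles are the whole blocks. So it is common to the two splits joined by $m$, whichever they are.

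If $n\ge7$, there is at most one such move, and we are free to adapt its two block cycles to it. Either $|B|=|A|+1$ and $xA|B$ is a split with major part $xA$, or $|B|=|A|$. In the second case, at least one of $xA|B$ and $xB|A$ is a split, and we may exchange the names of $A$ and $B$. In all cases, then, $m$ joins the split $xA|B$, with major part $xA$, to a split $\sigma$ equal to $A|xB$ or $x|AB$.
\begin{enumerate}
\item[(a)] Let $n=7$, so that $\Gamma(m)$ is a square. Some block cycle of $\sigma$ contains an edge of this square, by Lemma~\ref{block}(3) if $\sigma=A|xB$ and by (H3) if $\sigma=x|AB$. By Lemma~\ref{block}(3), some block cycle of $xA|B$ contains the same edge.
\item[(b)] Let $n\ge8$ and $\sigma=x|AB$, with $A$ the major part of $A|B$. Then $|A|=|B|\ge4$. On both sides, $m$ divides a major part with at least five elements, along a split whose major part is $A$. The majority argument applies as above, with the ports of $A$.
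\item[(c)] In the remaining case, $|B|\ge4$, and $m$ divides the major part of $\sigma$ along a split whose major part is $B$. Apply Lemma~\ref{block}(4) to the split $B|xA$. The vertex $v$ that it provides amounts to a bracketing of $A$. By (H2) and Lemma~\ref{block}(2), there is a port $g$ of $B$ such that the copy of $v\times g$ lies on the block cycle of $\sigma$. We choose a block cycle of $B|xA$ that contains $v\times g$.
\end{enumerate}

\smallskip
\emph{Step 3: splicing.}
Consider a split $A|Z$ with major part $Z$, and the edges of its block used by the moves of $\mathcal T$. A move that divides $A$ along $X|Y$ is dominated by $Z$. It uses an edge $u\times g$, where $u$ has root split $X|Y$ and $g$ is a port of $Z$, hence a root flip of $\Gamma(Z)$. A move that divides $Z$ along $Y|Y'$ uses an edge of $\Gamma(A)\sq\Gamma(Y|Y')$. These subgraphs are pairwise disjoint, and they contain no edge $u\times g$ with $g$ a root flip of $\Gamma(Z)$. So distinct moves use distinct edges, and Lemma~\ref{splice} produces a Hamiltonian cycle $C(P)$.

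\smallskip
\emph{Step 4: the cycle is good.}
Each move of $\mathcal T$ contributes two root flips. By Lemma~\ref{basic}(2), there are at least $2(n-2)\ge6$ of them, which gives (H1).

For (H2), fix $A|Z$ and $u$. By Step 3, the only move that can use an edge $u\times g$, with $g$ a port of $Z$, is the one dividing $A$ along the root split of $u$. Together with Lemma~\ref{block}(1), this shows that at most two out of at least five ports are missing if $|Z|\ge5$, and at most one out of at least three if $|Z|=4$. If $|Z|=3$, then $|A|=2$ and the block cycle has length two, so its edge is still on $C(P)$.

Finally, for $n=6$, a prescribed edge could only have been used by a forbidden move. This gives (H3) and the last statement.
\end{proof}

\begin{theorem}\label{main}
For every connected poset $P$ with at least four elements, the graph of $\mathcal A(P)$ is Hamiltonian.
\end{theorem}

\begin{proof}
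For $n=4$, the graph is a cycle. For $n\ge5$, apply Proposition~\ref{step} to the tubes of $P$ with at least five elements, in order of increasing size.
\end{proof}

\subsection{Extension to affine posets}\label{extension}

We recall the periodic setting of \cite{Galashin}. An \emph{affine poset of order $n$} is a partial order $\preceq$ on $\mathbb Z$ such that, for all $i$ and $j$:
\begin{itemize}
\item $i\prec i+n$;
\item $i\preceq j$ if and only if $i+n\preceq j+n$;
\item $i\preceq j+kn$ for some $k\ge0$.
\end{itemize}
Here a tube is \emph{proper} if it has at least two elements and meets each residue class modulo $n$ at most once. Tubings are required to be invariant under translation by $n$, and translates always mean translates by multiples of $n$. Galashin proves that the tubings made of proper tubes correspond, by an inclusion-reversing bijection, to the non-empty faces of a simple polytope of dimension $n-1$, the \emph{affine poset cyclohedron}. The codimension of a face is the number of translation classes in its tubing.

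A \emph{window} is a proper tube with $n$ elements whose translates form a tubing. We consider windows up to translation. The tubing of a vertex has $n-1$ classes. Their images modulo $n$ are distinct and pairwise nested or disjoint, so together with the singletons they form a binary tree. Hence a vertex consists of a window $D$ and a bracketing of $D$. Conversely, every bracketing of a window gives a vertex, since a directed cycle of tubes would have to stay in one translate of the window. The vertices are thus partitioned into copies of the graphs $\Gamma(D)$.

Since $\Gamma(D)$ is $(n-2)$-regular, each of its vertices has exactly one further edge, which removes the class of $D$. If the vertex lies in the block $\Gamma(X|Y)$, this edge leads to another window $D'$, with a root split made of translates of $X$ and $Y$. The same window $D'$ serves for all bracketings of $X$ and $Y$. So the blocks of the windows come in \emph{pairs}. The two blocks of a pair are copies of $\Gamma(X)\sq\Gamma(Y)$ in which corresponding vertices are adjacent.

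\begin{theorem}\label{affine}
For every affine poset of order $n\ge5$, the graph of the affine poset cyclohedron is Hamiltonian.
\end{theorem}

\begin{proof}
Break ties between parts according to the smallest residue modulo $n$. The two blocks of a pair then have the same major part, up to translation. Using Proposition~\ref{step}, choose good cycles for the proper tubes with at least three elements, in order of increasing size. We make the choice for one tube in each translation class, and transport it to the others. If $n=6$, we first pick an edge of $\Gamma(X)\sq\Gamma(Y)$ for each pair of blocks with $|X|=|Y|=3$, and prescribe it in both windows.

For each pair of blocks, some edge of $\Gamma(X)\sq\Gamma(Y)$ has its two copies on the cycles $C(D)$ and $C(D')$. If $|X|=|Y|=3$, this is the prescribed edge. Otherwise, fix a bracketing of the minor part. The major part has at least three elements, so (H2) gives two majorities of its ports, and they meet.

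The graph whose vertices are the windows and whose edges are the pairs of blocks is connected, because the graph of the polytope is. Take a spanning tree of it. Distinct edges of this tree use distinct blocks of a given window, hence distinct edges of its cycle. Lemma~\ref{splice} concludes the proof.
\end{proof}

\section{Open questions}\label{questions}

Our construction leaves the following points unresolved.

\smallskip\noindent
$\bullet$ Is every affine poset cyclohedron of dimension three Hamiltonian? For $n=4$, a pair of blocks with $|X|=|Y|=2$ carries no square, and such pairs may be needed to connect the windows.

\smallskip\noindent
$\bullet$ Can a Hamiltonian cycle of $\mathcal A(P)$ be traversed with polynomial delay and polynomial memory? Our recursion gives no such bound. Algorithms of this kind for Hamiltonian paths on graph associahedra of chordal graphs are given in \cite{CMM}.

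\smallskip\noindent
$\bullet$ Does every edge of $\mathcal A(P)$ lie on a Hamiltonian cycle?

\smallskip\noindent
$\bullet$ Both of Galashin's families consist of acyclonestohedra \cite{MPP}. Which other acyclonestohedra are Hamiltonian?

\section*{Bestiary of examples}

The table places some familiar polytopes, and the posets met above, within the scope of the two theorems.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Poset & Polytope & Hamiltonicity\\ \hline
chain & associahedron & \cite{Lucas,HN}\\
claw & permutohedron & \cite{Johnson,Trotter}\\
tree & operahedron & \cite{MP}\\
bowtie & octagon & immediate\\
$M_3$, $N_5$ & $3$-polytopes with $24$ and $18$ vertices & Lemma~\ref{two}\\
connected, $n\ge4$ & poset associahedron & Theorem~\ref{main}\\ \hline
periodic chain & cyclohedron & \cite{MP}\\
periodic claw & permutohedron of type $B$ & \cite{CSW}\\
affine, $n\ge5$ & affine poset cyclohedron & Theorem~\ref{affine}\\ \hline
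\end{tabular}
\end{center}

\section*{Glossary}

Each term is illustrated on the chain $a<b<c<d<e$ of \S\ref{prologue}.

A \emph{split}, such as $ab|cde$, cuts the poset into a connected lower part and a connected upper part. Its \emph{major} part is the larger one, here $cde$. Its \emph{block} consists of the bracketings that begin with this cut.

A \emph{move}, such as $\{a,b,cde\}$, is a cut into three tubes. It joins two splits, here $a|bcde$ and $ab|cde$. This move is \emph{thin}, since it has a singleton part, and it is \emph{dominated} by $cde$.

A \emph{root flip}, such as the edge from $a(b(c(de)))$ to $(ab)(c(de))$, goes from one block to another.

The \emph{ports} of a tube are the root flips on its cycle, leaving out one \emph{spare} when the tube has at least five elements. The only port of $cde$ is the edge from $c(de)$ to $(cd)e$.

\end{document}
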